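\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\e{\varepsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\ord{{\rm ord}\,}

\title[Parabolic manifolds of rational maps]{Algebraicity or divergence of one dimensional parabolic invariant manifolds of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the formal series of a one dimensional parabolic invariant manifold of a rational map converges. For maps and series with algebraic coefficients, in any dimension, this happens only if the manifold is a branch of a rational algebraic curve. The same holds, with arbitrary complex coefficients, for birational and for quadratic local diffeomorphisms. We also prove that, for a local diffeomorphism, divergence forces a lower bound of Gevrey type. This answers, for these maps, a question on lower bounds left open by Baldom\'a, Fontich and Mart\'{\i}n. The proof combines uniformization with a transcendence argument.
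\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an analytic map with a fixed point at the origin, and suppose that it leaves invariant a formal curve on which it acts as
\[
x\mapsto x-ax^N+\cdots,\qquad a\ne0,\quad N\ge2 .
\]
One dimensional center manifolds of isolated fixed points with eigenvalue $1$ are of this kind. The series which defines the curve can usually be computed to all orders. The basic question is whether it converges and, if not, how fast its coefficients grow.

It is well understood that such a series describes true invariant manifolds with the fixed point at their boundary. See \cite{Hakim,BFLM} and, for arbitrary formal invariant curves of local diffeomorphisms, \cite{LRSV}. Upper bounds of Gevrey type for the coefficients were obtained by Baldom\'a and Haro \cite{BH} when $1$ is a simple eigenvalue, and by Baldom\'a, Fontich and Mart\'{\i}n \cite{BFM} when it is multiple. For summability in the plane, see \cite{LH}.

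Lower bounds are harder. In \cite{BFM} they are proved for some explicit examples, and finding conditions which guarantee them is posed as an open problem. It is also shown there that no finite jet of $F$ can force divergence \cite[Proposition 3.8]{BFM}, so a condition has to involve the whole map.

Two mechanisms for divergence are known. For invertible maps, one extends the curve with the dynamics until Liouville's theorem is contradicted. This idea goes back to Ushiki \cite{Ushiki}; see also Hakim's example in \cite[Example 2.1]{Abate}. In families, potential theory gives divergence outside a polar set of parameters, as in Rib\'on's work \cite{Ribon}. The first argument needs invertibility, and the second says nothing about a given map.

Here we give a necessary and sufficient condition for rational maps, in any dimension and with no normal form or non-resonance assumption. If the coefficients are algebraic numbers, then
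\begin{center}
\emph{the formal curve converges if and only if it is an algebraic curve,}
\end{center}
and in that case the curve is rational (Theorem~\ref{thm:main}). If it diverges and $DF(0)$ is invertible, infinitely many coefficients are larger than $c^l\,l!^{1/(N-1)}$ (Theorem~\ref{thm:lower}). This matches the upper bounds of \cite{BH,BFM} whenever these have order $1/(N-1)$. The existence of an invariant rational curve can often be excluded by comparing degrees, and then one obtains divergence for a specific map.

The proof has two steps. First, a convergent curve is continued analytically. Either it closes up into a rational curve, or it becomes a transcendental entire curve of very slow growth on which $F$ acts as a polynomial. Entire curves of this kind do exist. When $F$ is a product of two maps of one variable they were classified by Eremenko; see Buff and Epstein \cite{BE}, and Inou \cite{Inou} for related extension results. We know of no classification in general.

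The second step excludes these curves by arithmetic. At a parabolic point the Taylor coefficients of the curve satisfy Gevrey estimates under every embedding of their field of definition, and their denominators obey similar bounds. The Schneider--Lang method \cite{Lang} shows that this is incompatible with slow growth. Thus Gevrey \emph{upper} bounds are what yields the lower ones. This use of the method follows the algebraicity criteria of Bost \cite{Bost} and Gasbarri \cite{Gasbarri}, and the estimates are an arithmetic version of Maillet's theorem \cite{Malgrange}. We prove directly everything we need from these sources.

We leave open the case of transcendental coefficients for non-invertible maps of degree larger than $N$, where we obtain only the alternative of Theorem~\ref{thm:structure}. Our results on rational maps do not apply to the Poincar\'e maps of celestial mechanics considered in \cite{BFM}.

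Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:main} contains the statements and Section~\ref{sec:examples} gives examples. The curve is continued in Section~\ref{sec:continuation}. The arithmetic estimates are obtained in Section~\ref{sec:arithmetic} and used in Section~\ref{sec:algebraicity}. The lower bounds are proved in Section~\ref{sec:lower}. Two lemmas on linear difference equations are proved in the appendices.

\section{Set up and notation}\label{sec:notation}

Let $F=(F^x,F^y)$ be holomorphic near the origin of $\C\times\C^m$, with $F(0)=0$. For $\psi\in x\C[[x]]^m$ we put
\[
\E(\psi)=\psi\big(F^x(x,\psi(x))\big)-F^y(x,\psi(x)).
\]
A \emph{formal parabolic curve} of $F$ is a series $\hat\varphi=\sum_{l\ge1}\varphi_lx^l$ such that $\E(\hat\varphi)=0$ and
\begin{equation}\label{eq:R}
\hat R(x):=F^x(x,\hat\varphi(x))=x-ax^N+\O(x^{N+1}),\qquad a\neq0,\quad N\ge2 .
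\end{equation}
We write $k=N-1$ and $\alpha=1/k$. The series is \emph{algebraic} if all its components are algebraic over $\C(x)$; algebraic series converge. It is \emph{$\gamma$-Gevrey} if $\|\varphi_l\|\le c_1c_2^l\,l!^\gamma$ for some $c_1,c_2$ and all $l$.

We say that $F$ is \emph{rational} if its components are rational functions, holomorphic at the origin. In homogeneous coordinates, $F=[F_0:\dots:F_{m+1}]$, where the $F_i$ are coprime forms of the same degree $q$ and $F_0$ does not vanish at the origin. We call $q$ the \emph{degree} of $F$.

The real analytic maps studied in \cite{BFM} have $y=(u,z)$ and
\begin{equation}\label{eq:BFM}
F\begin{pmatrix}x\\u\\z\end{pmatrix}=
\begin{pmatrix}
x-ax^N+\mathcal P_N+\O_{N+1}\\
u+x^{M-1}(B_1u+B_2z)+\mathcal Q_M+\O_{M+1}\\
C_0z+\O_2
\end{pmatrix},
\end{equation}
with $a\ne0$, $N,M\ge2$, and $0,1$ not eigenvalues of $C_0$. Here $\O_j$ denotes terms of order at least $j$, and $\mathcal P_N,\mathcal Q_M$ are homogeneous of degrees $N,M$. Both vanish on the $x$-axis, and so do the derivatives of $\mathcal Q_M$ with respect to $u$ and $z$. It is assumed that $B_1$ is invertible if $M<N$, and that $B_1+la\,\mathrm{Id}$ is invertible for all $l\ge2$ if $M=N$.

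By \cite[Theorem 3.1, Remark 3.7 and Proposition 5.1]{BFM}, such a map has a formal parabolic curve tangent to the $x$-axis, with coefficients in the field generated by those of $F$. It is $\gamma$-Gevrey, with $\gamma=\alpha$ if $M\ge N$ and $\gamma=1/(N-M)$ if $M<N$. If there are no $u$ variables, it is $\alpha$-Gevrey \cite{BH}.

We denote by $\ord$ the order of a series, by $\psi_l$ the coefficient of $x^l$ in $\psi$, and by $\varphi_{<l}$, $\varphi_{\le l}$ the truncations of $\hat\varphi$. The letter $c$ stands for positive constants which may change from line to line.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F$ be a rational map and $\hat\varphi$ a formal parabolic curve of $F$. Assume one of the following conditions:
\begin{itemize}
\item[(a)] the coefficients of $F$ and $\hat\varphi$ are algebraic numbers;
\item[(b)] $F$ is birational and $DF(0)$ is invertible;
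\item[(c)] $q\le N$, which holds for every quadratic map.
\end{itemize}
Then $\hat\varphi$ converges if and only if it is algebraic. In that case its graph is a branch of an invariant rational curve.
\end{theorem}

Cases (b) and (c) are proved in Section~\ref{sec:continuation}. Case (a), which is the main one, is proved in Section~\ref{sec:algebraicity}.

The next result says that a formal parabolic curve cannot diverge slowly. It does not require $F$ to be rational. Statements of this type usually come from summability and a Tauberian theorem; we give a direct proof in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Let $F$ be holomorphic, with $DF(0)$ invertible, and let $\hat\varphi$ be a divergent formal parabolic curve of $F$. Then there is $c>0$ such that $\|\varphi_l\|\ge c^l\,l!^\alpha$ for infinitely many $l$.
\end{theorem}

Together with the upper bounds recalled above, the two theorems give the following.

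\begin{corollary}
Let $F$ be a rational map of the form \eqref{eq:BFM}. Assume that it has algebraic coefficients, or is birational, or has degree at most $N$. Then either its formal parabolic curve is a branch of a rational curve, or there are $c_1,c_2,c_3>0$ such that
\[
\|\varphi_l\|\le c_1c_2^l\,l!^\gamma\ \text{ for all } l,\qquad
\|\varphi_l\|\ge c_3^l\,l!^\alpha\ \text{ for infinitely many } l .
\]
In the second case, if $M\ge N$ or there are no $u$ variables, the Gevrey order is exactly $1/(N-1)$.
\end{corollary}

Without any assumption on the coefficients, we can describe the global shape of a convergent curve.

\begin{theorem}\label{thm:structure}
Let $F$ be rational and let $\hat\varphi$ be a convergent formal parabolic curve of $F$. There are a Riemann surface $S$, a point $p\in S$ and holomorphic maps $\iota:S\to\PP^{m+1}$, $f:S\to S$ such that
\[
F\circ\iota=\iota\circ f,\qquad f(p)=p,
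\]
$\iota$ maps $(S,p)$ biholomorphically onto the germ of the graph of $\hat\varphi$, and one of the following holds:
\begin{itemize}
\item[(i)] $S=\PP^1$, $\hat\varphi$ is algebraic and $\deg f\le q$;
\item[(ii)] $S=\C$, $\hat\varphi$ is not algebraic, $f$ is a polynomial with $N\le\deg f<q$, and the characteristic function of $\iota$ is $\O((\log r)^\rho)$ for some $\rho$.
\end{itemize}
Under condition {\rm(b)}, we are in case {\rm(i)} and $\deg f=1$. If $F$ is a polynomial map and we are in case {\rm(i)}, then $f$ and $\iota$ are polynomial in a suitable coordinate.
\end{theorem}

In particular, once the degree is bounded, a finite jet can force divergence. When $N=2$ we write $\hat R=x-ax^2+bx^3+\cdots$ and recall that $b/a^2$ is invariant under conjugation.

\begin{corollary}\label{cor:criteria}
Let $F$ be rational, with arbitrary complex coefficients. A formal parabolic curve of $F$ diverges in each of these cases:
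\begin{enumerate}
\item $N>q+1$, or $F$ is polynomial and $N>q$;
\item $F$ is a quadratic polynomial map, $N=2$ and $b\ne0$;
\item condition {\rm(b)} holds, and either $N>2$, or $N=2$ and $b\ne a^2$;
\item $F$ is a polynomial automorphism.
\end{enumerate}
\end{corollary}

The last two cases are what Ushiki's argument gives in this setting.

\begin{remark}
Suppose that $DF(0)$ is invertible and that $\Gamma$ is a formal invariant curve, possibly singular, such that $F|_\Gamma$ has infinite order and its multiplier is a root of unity. Passing to an iterate and blowing up finitely many points turns $\Gamma$ into a formal parabolic curve (see \cite[Section 2]{LRSV}). These operations preserve conditions {\rm(a)} and {\rm(b)}, convergence and algebraicity. Hence cases {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} hold for $\Gamma$ too.
\end{remark}

\begin{remark}
Algebraicity is preserved by the automorphisms of $\overline\Q$. Therefore, under condition {\rm(a)}, if $\hat\varphi$ converges then so do all its Galois conjugates.
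\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Two families of non-invertible maps}
Rib\'on proved that
\begin{equation}\label{eq:ribon}
F(x,y)=(x+y^2,\ y+x^2+\lambda x^5)
\end{equation}
has no convergent invariant curve through the origin for $\lambda$ outside a polar set (\cite{Ribon}; see also \cite[Section 2]{Abate}). Such a set could contain every algebraic number.

For each cube root of unity $v$ there is a unique formal parabolic curve $\hat\varphi=vx+\cdots$, with $N=2$ and coefficients in $\Q(v,\lambda)$. Indeed, for $l\ge2$ the coefficient of $x^{l+1}$ in $\E(\hat\varphi)$ is $(l+2)v^2\varphi_l$ plus terms which depend only on previous coefficients.

\begin{claim}
For every algebraic $\lambda\ne0$, these three curves satisfy $|\varphi_l|\ge c^l\,l!$ for infinitely many $l$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:lower}, it suffices to prove divergence. If one of the curves converges, Theorems~\ref{thm:main} and~\ref{thm:structure} give non-constant polynomials $X,Y$ and a polynomial $f$ of degree $d\ge2$ with
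\[
X\circ f=X+Y^2,\qquad Y\circ f=Y+X^2+\lambda X^5 .
\]
Then $d\deg X=2\deg Y$ and $d\deg Y=5\deg X$. Hence $d^2=10$, which is impossible.
\end{proof}

\begin{claim}
For all complex $\beta\ne0$ and $C\ne0,1$, the formal center manifold of $F(x,y)=(x-x^2+\beta xy,\ Cy+x^2)$ satisfies $|\varphi_l|\ge c^l\,l!$ for infinitely many $l$.
\end{claim}

\begin{proof}
We have $\hat\varphi=x^2/(1-C)+\cdots$, so $b=\beta/(1-C)\neq0$. Apply Corollary~\ref{cor:criteria} and Theorem~\ref{thm:lower}.
\end{proof}

\subsection{The role of the hypotheses}
If $h$ is entire and $h(0)=0$, the graph of $h$ is a formal parabolic curve of
\[
F(x,y)=\big(x-x^2,\ 2y+h(x-x^2)-2h(x)\big).
\]
A polynomial $h$ shows that the algebraic alternative occurs. A transcendental $h$ shows that $F$ has to be rational.

There is no analogous theorem for polynomial vector fields: $\dot x=x^2$, $\dot y=x^2(1+y)$ has the invariant curve $y=e^x-1$.

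Finally, the curve has to be parabolic. Let $\wp$ be a Weierstrass function with $2\pi$ as a period, and let $\Lambda$ be the rational function such that $\wp(2w)=\Lambda(\wp(w))$. The transcendental entire curve $\iota(z)=(z,\wp(\arccos z))$ is invariant under $(x,y)\mapsto(2x^2-1,\Lambda(y))$, which acts on it as a polynomial of degree two (see \cite{BE}). Thus slow growth and polynomial dynamics alone do not exclude case (ii) of Theorem~\ref{thm:structure}.

\section{Analytic continuation of a convergent curve}\label{sec:continuation}

In this section $F$ is rational and $\hat\varphi$ converges.

Let $\mathcal G$ be the set of irreducible germs of analytic curves at all points of $\PP^{m+1}$, and let $\iota:\mathcal G\to\PP^{m+1}$ send a germ to its base point. An injective holomorphic parameterization of a curve defines a chart of $\mathcal G$, by assigning to each parameter the corresponding germ. The charts are compatible by the uniqueness of the normalization. Two different germs at the same point have representatives which meet only at that point. Hence $\mathcal G$ is Hausdorff, and the pairs $z\ne z'$ with $\iota(z)=\iota(z')$ are isolated.

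Every non-constant holomorphic map $h$ from a Riemann surface to $\PP^{m+1}$ lifts holomorphically to $\mathcal G$: a point is sent to the image under $h$ of the germ at that point.

Let $p\in\mathcal G$ be the germ of the graph of $\hat\varphi$ and $S$ its connected component. The components of $F\circ\iota$ are meromorphic on $S$, so $F\circ\iota$ defines a holomorphic map $S\to\PP^{m+1}$. Let $f$ be its lift. In the local coordinate $x\circ\iota$ at $p$, the map $f$ is given by \eqref{eq:R}. Therefore $f(S)\subset S$, $f'(p)=1$ and $f\neq\mathrm{Id}$.

\begin{lemma}\label{lem:S}
Either $S\simeq\PP^1$, or $S\simeq\C$ and $f$ is a polynomial of degree $d\ge N$.
\end{lemma}

\begin{proof}
Lift $f$ to the universal cover, keeping a fixed point above $p$. If the cover is the disc, Schwarz's lemma shows that the lift is the identity. If $S$ is a torus, the lift is affine and we reach the same conclusion. Hence $S$ is $\PP^1$, $\C$ or $\C^*$. Assume that it is not $\PP^1$.

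Let $X$ be the Zariski closure of $\iota(S)$. It is irreducible, and every open piece of the curve is Zariski dense in it. Thus $F$ induces a dominant rational self-map of $X$, which is generically finite. That is, there are $\delta$ and a proper subvariety $Z\subset X$ such that each point of $X\setminus Z$ has at most $\delta$ preimages in $X\cap\{F_0\ne0\}$.

Let $A\subset S$ consist of the points mapped into $Z\cup\{F_0=0\}$ and the points which share their image under $\iota$ with another one. This set is countable. If $w\notin A\cup f(A)$, then $\iota$ maps $f^{-1}(w)$ injectively into $F^{-1}(\iota(w))$, so $f^{-1}(w)$ has at most $\delta$ points. By Picard's theorem, $f$ has no essential singularities.

If $S=\C^*$, then $f$ is a monomial, and a monomial with a fixed point of multiplier $1$ is the identity. Hence $S=\C$ and $f$ is a polynomial. Since $f-\mathrm{Id}$ has a zero of order $N$, we have $d\ge N$.
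\end{proof}

When $S=\C$, we choose the coordinate so that $p=0$ and $f(z)=2z^d+\cdots$. We write $\iota=[g_0:\dots:g_{m+1}]$, with $g_i$ entire and without common zeros, and $g(0)=(1,0,\dots,0)$. The characteristic function
\[
T(r)=\frac1{2\pi}\int_0^{2\pi}\log\|g(re^{i\theta})\|\,d\theta
\]
is non-negative and non-decreasing, because $\log\|g\|$ is subharmonic.

\begin{lemma}\label{lem:growth}
If $S=\C$, then $\hat\varphi$ is not algebraic, $d<q$ and $T(r)=\O((\log r)^\rho)$, with $\rho=\log q/\log d$.
\end{lemma}

\begin{proof}
If $\hat\varphi$ were algebraic, the normalization of the algebraic curve containing its graph would lift to a non-constant map from a compact Riemann surface to $S=\C$. This is impossible.

There is an entire function $h$, with $h(0)\ne0$, such that $F_i(g)=h\cdot(g_i\circ f)$ for all $i$. Put $U=\log\|g\|$. Then $U\circ f+\log|h|\le qU+c$, and the mean of $\log|h|$ on $|z|=r$ is at least $\log|h(0)|$. So the mean of $U\circ f$ on that circle is at most $qT(r)+c$.

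For $r$ large, the closure of $\Omega=\{|f|<r^d\}$ lies in $\{|z|<r\}$. Let $H$ be the harmonic function on $|w|<r^d$ with boundary values $U$, and $H_1$ the one on $|z|<r$ with boundary values $U\circ f$. On $\partial\Omega$ we have $H_1\ge U\circ f=H\circ f$. Hence $H_1(0)\ge H(f(0))=T(r^d)$, and
\[
T(r^d)\le qT(r)+c .
\]
Iterating, $T(r)=\O((\log r)^\rho)$ with $\rho=\log\max\{q,d\}/\log d$. If $q\le d$, then $T(r)=\O(\log r)$, the functions $g_i/g_0$ are rational and $\hat\varphi$ is algebraic. Therefore $d<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The case $S=\C$ is covered by the lemmas. If $S=\PP^1$, then $\iota$ is given by coprime forms of some degree $e\ge1$. Hence $\hat\varphi$ is algebraic, and $F\circ\iota=\iota\circ f$ gives $e\deg f\le qe$.

Under condition (b), the same construction applied to $F^{-1}$ yields an inverse of $f$. Since $d\ge2$ in case (ii), we are in case (i) and $\deg f=1$.

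Suppose that $F$ is polynomial and $S=\PP^1$. The set $A$ of points which $\iota$ sends to the hyperplane at infinity is finite and non-empty. It does not contain $p$, and $f^{-1}(A)\subset A$. Hence $f$ permutes $A$ and each point of $A$ has a single preimage. A parabolic M\"obius map has only one periodic point, so $\deg f\ge2$. By the Riemann--Hurwitz formula, $A$ has at most two points. If it had two, $f$ would be conjugate to a monomial, which we have excluded. So $A$ is a single point, which we place at $\infty$.
\end{proof}

Conditions (b) and (c) are incompatible with case (ii), which proves Theorem~\ref{thm:main} under either of them.

Corollary~\ref{cor:criteria} also follows, since a convergent $\hat R$ is conjugate to the germ of $f$ at $p$. A fixed point of $f$ has multiplicity at most $\deg f+1$, and at most $\deg f$ if it is a finite fixed point of a polynomial. A quadratic polynomial with a multiple fixed point is conjugate to $z-z^2$, for which $b=0$. A parabolic M\"obius map is conjugate to $z/(1+z)$, for which $N=2$ and $b=a^2$. For a polynomial automorphism, $f$ would have degree $1$ and also degree at least $N$.

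\section{Arithmetic Gevrey estimates}\label{sec:arithmetic}

In this section we assume condition (a), but not convergence.

\begin{proposition}\label{prop:arith}
After a polynomial change of the variable $y$ and a rescaling, both with algebraic coefficients, there are a number field $\K$ and positive integers $\Delta_n$, $n\ge2$, with
\[
\log\Delta_n\le cn\log^2n
\]
and the following property. Let $\psi$ be a component of $\hat\varphi$, let $i,j\ge0$ and $l\le n$, and let $\xi$ be the coefficient of $x^l$ in $x^i\psi^j$. Then $\Delta_n\xi$ is an algebraic integer of $\K$, and all the conjugates of $\xi$ have modulus at most $e^{cn\log n}$.
\end{proposition}

We replace $y$ by $y-\varphi_{\le2}(x)$, so that $\hat\varphi=\O(x^3)$. Then $\partial_xF^x(0)=1$ and $\partial_xF^y(0)=0$.

\subsection{A recurrence for the coefficients}
The linearization of $\E$ at $\hat\varphi$ is
\[
\L u=u\circ\hat R-\hat Au,\qquad
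\hat A=\partial_yF^y(x,\hat\varphi)-\hat\varphi'(\hat R)\,\partial_yF^x(x,\hat\varphi).
\]
More precisely, if $\ord u\ge l$, then
\begin{equation}\label{eq:lin}
\E(\hat\varphi-u)=-\L u+\O(x^{2l-1}).
\end{equation}
The next lemma takes the place of the usual non-resonance conditions. It is proved in Appendix~\ref{app:order}.

\begin{lemma}\label{lem:order}
There is an integer $s\ge1$ such that $\ord\L u\le\ord u+s$ for all non-zero $u\in\C[[x]]^m$ of sufficiently large order.
\end{lemma}

Let $\M(l)$ be the matrix of $\L$ on $x^l\C[[x]]^m/x^{l+s+1}\C[[x]]^m$, in the basis of monomials. Since $\hat R^{\,l}=x^l(\hat R/x)^l$, its entries are polynomials in $l$ with algebraic coefficients. Let $\Pi$ be the matrix which extracts the coefficient of $x^l$.

By Lemma~\ref{lem:order}, $\ker\M(l)\subset\ker\Pi$ for all large integers $l$. Thus appending the rows of $\Pi$ to $\M(l)$ does not change its rank for these $l$. Consequently it does not change its rank over $\overline\Q(l)$. It follows that there are a polynomial matrix $\Lambda(l)$ and a non-zero polynomial $P(l)$ with $\Lambda\M=-P\,\Pi$. Multiplying by the conjugates of $P$ and by an integer, we may assume that $P\in\Z[l]$.

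Applying \eqref{eq:lin} to $u=\hat\varphi-\varphi_{<l}$, we find $l_0\ge s+3$ such that $P(l)\neq0$ and
\begin{equation}\label{eq:rec}
P(l)\,\varphi_l=\sum_{i=0}^s\Lambda_i(l)\,\E(\varphi_{<l})_{l+i},\qquad l\ge l_0,
\end{equation}
where the $\Lambda_i$ are the blocks of $\Lambda$. In particular, all the $\varphi_l$ belong to the number field $\K$ generated by the coefficients of $F$, $\Lambda$ and $\varphi_{<l_0}$.

We regard the right hand side of \eqref{eq:rec} as a polynomial in the components of the $\varphi_j$ with $l_0\le j<l$. We give these components the weight
\[
\omega(j)=j-s-2\ge1 .
\]

\begin{lemma}\label{lem:weight}
Every monomial of $\E(\varphi_{<l})_{l+i}$, $0\le i\le s$, has weight at most $\omega(l)-1$.
\end{lemma}

\begin{proof}
This is clear for monomials of degree $0$ or $1$. Conjugating by $(x,y)\mapsto(\lambda x,\lambda y)$ multiplies $\varphi_j$ by $\lambda^{j-1}$, the coefficient $\E(\varphi_{<l})_{l+i}$ by $\lambda^{l+i-1}$, and each coefficient of $F$ by a non-negative power of $\lambda$. So a monomial with indices $j_1,\dots,j_e$ satisfies $\sum(j_\nu-1)\le l+s-1$. If $e\ge2$, its weight is at most $l+s-1-2(s+1)=\omega(l)-1$.
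\end{proof}

\subsection{The denominators}
Since $F$ is rational, there is a positive integer $\lambda_0$ such that $\lambda_0^e$ is a denominator for its Taylor coefficients of degree $e$, for all $e\ge1$.

We rescale by $(x,y)\mapsto(\lambda x,\lambda^2y)$. The coefficient of $x^iy^j$ is multiplied by $\lambda^{i+2|j|-1}$ in $F^x$ and by $\lambda^{i+2|j|-2}$ in $F^y$, while $\varphi_l$ is multiplied by $\lambda^{l-2}$. For a suitable multiple $\lambda$ of $\lambda_0^3$, the coefficients of $F^x$, $\lambda_0^2F^y$ and $\varphi_{<l_0}$ become algebraic integers. Equation \eqref{eq:rec} keeps its form, with $\Lambda_i$ replaced by $\lambda^{-i}\Lambda_i$. After multiplying it by an integer, its right hand side is a polynomial with algebraic integer coefficients.

Put $\Delta_n=1$ for $n<l_0$ and
\[
\Delta_n=\prod_{j=l_0}^n|P(j)|^{\lfloor\omega(n)/\omega(j)\rfloor},\qquad n\ge l_0 .
\]
Then $\Delta_n$ divides $\Delta_{n+1}$, and $\log\Delta_n\le cn\sum_{j=l_0}^n(\log j)/\omega(j)\le cn\log^2n$.

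Suppose that $l_0\le j_\nu\le l$ and $\sum\omega(j_\nu)\le\omega(l)$. Since the integer part is superadditive, $\prod\Delta_{j_\nu}$ divides $\Delta_l$. If moreover all $j_\nu<l$, it divides $\Delta_l/|P(l)|$. By \eqref{eq:rec}, Lemma~\ref{lem:weight} and induction, $\Delta_l\varphi_l$ is integral for every $l$.

The number $\xi$ of Proposition~\ref{prop:arith} is a sum of products of coefficients of $\psi$ whose indices add up to at most $n$. The same divisibility shows that $\Delta_n\xi$ is integral.

\subsection{The conjugates}
Fix an embedding of $\K$ in $\C$ and apply it to $F$, $\hat\varphi$ and $\Lambda$. The conjugate map is again rational and holomorphic at the origin. We claim that there is $A$ such that, for all large $n$,
\begin{equation}\label{eq:gevrey}
\|\varphi_l\|\le(\Theta n)^{\omega(l)},\qquad l_0\le l\le n,\quad\text{where }\Theta=n^A .
\end{equation}
Assume \eqref{eq:gevrey} for the indices smaller than $l$, and put
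\[
\psi_\zeta(x)=\varphi_{<l_0}(x)+\sum_{l_0\le j<l}\zeta^{\omega(j)}\varphi_jx^j .
\]
If $|\zeta|=1/\Theta$, the coefficients in the sum are bounded by $n^{j-s-2}\le n^{j-3}$. Hence, for $|x|\le1/n$,
\[
\|\psi_\zeta(x)\|\le c|x|^2,\qquad |F^x(x,\psi_\zeta(x))|\le\frac1n\Big(1+\frac cn\Big).
\]
As $(1+c/n)^n\le e^c$, we get $\|\E(\psi_\zeta)(x)\|\le c$ on $|x|\le1/n$. These constants do not depend on $l$, $n$ or $A$. By Cauchy's inequality, $\|\E(\psi_\zeta)_{l+i}\|\le cn^{l+s}$ for $0\le i\le s$.

By Lemma~\ref{lem:weight}, $\E(\psi_\zeta)_{l+i}$ is a polynomial in $\zeta$ of degree at most $\omega(l)-1$. Its norm at $\zeta=1$ is therefore at most $\Theta^{\omega(l)-1}$ times its maximum on $|\zeta|=1/\Theta$. Since $|P(l)|\ge1$, equation \eqref{eq:rec} gives
\[
\|\varphi_l\|\le cn^{\deg\Lambda}\,\Theta^{\omega(l)-1}n^{l+s}
=\frac{cn^{\deg\Lambda+2s+2}}{\Theta}\,(\Theta n)^{\omega(l)} .
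\]
This proves \eqref{eq:gevrey} if $A>\deg\Lambda+2s+2$.

Consequently $\|\varphi_j\|\le n^{cj}$ for all $1\le j\le n$. As $\xi$ is a sum of at most $2^n$ products whose indices add up to at most $n$, we have $|\xi|\le2^nn^{cn}$. There are finitely many embeddings, so Proposition~\ref{prop:arith} is proved.

\section{Algebraicity of convergent curves}\label{sec:algebraicity}

We now prove Theorem~\ref{thm:main} under condition (a). The changes of variables in Proposition~\ref{prop:arith} affect neither the hypotheses nor the conclusion, so we perform them first.

Suppose that $\hat\varphi$ converges and that we are in case (ii) of Theorem~\ref{thm:structure}. Then some component $\psi$ of $\hat\varphi$, say the first one, is transcendental over $\C(x)$. Let $D$ be a large integer and $n_0=\lfloor D^2/(2[\K:\Q])\rfloor$. We look for a non-zero polynomial
\[
Q(x,y)=\sum_{0\le i,j<D}Q_{ij}x^iy^j,\qquad Q_{ij}\in\Z,
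\]
such that $\ord Q(x,\psi(x))\ge n_0$.

We multiply these $n_0$ conditions by $\Delta_{n_0}$ and write them in an integral basis of $\K$. By Proposition~\ref{prop:arith}, we obtain at most $D^2/2$ linear equations in $D^2$ unknowns, with integer coefficients bounded by $H=\exp(cn_0\log^2n_0)$. By Siegel's lemma \cite[Chapter I]{Lang}, such a system has a non-zero integer solution with $|Q_{ij}|\le cD^2H$.

Since $\psi$ is transcendental,
\[
Q(x,\psi(x))=\xi x^n+\O(x^{n+1}),\qquad \xi\ne0,
\]
for some $n\ge n_0$. Note that $D\le c\sqrt n$. The number $\Delta_n\xi$ is a non-zero algebraic integer whose conjugates are bounded by $\exp(cn\log^2n)$. Its norm has modulus at least $1$, so
\begin{equation}\label{eq:liouville}
\log|\xi|\ge-cn\log^2n .
\end{equation}

On the other hand, near $z=0$ we have $g_1/g_0=x\circ\iota=\kappa z+\cdots$, with $\kappa\ne0$, and $g_2/g_0=\psi(g_1/g_0)$. The function
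\[
G=g_0^{2D}\,Q(g_1/g_0,\,g_2/g_0)
\]
is entire. It satisfies $G(z)=\xi\kappa^nz^n+\cdots$ and $\log|G|\le cn\log^2n+2D\log\|g\|$. Jensen's formula and Lemma~\ref{lem:growth} give, for large $r$,
\[
\log|\xi|+n\log|\kappa|+n\log r\le cn\log^2n+c\sqrt n\,(\log r)^\rho .
\]
Taking $\log r=\log^3n$ and using \eqref{eq:liouville}, we obtain
\[
n\log^3n\le cn\log^2n+c\sqrt n\,\log^{3\rho}n ,
\]
with $c$ independent of $D$. This is false for $D$ large. Hence we are in case (i), and Theorem~\ref{thm:main} is proved.

\section{Lower bounds}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we assume that
\begin{equation}\label{eq:typezero}
\|\varphi_l\|^{1/l}=o(l^{1/k})
\end{equation}
and show that $\hat\varphi$ converges. We construct invariant graphs over petals which cover a punctured neighborhood of $x=0$, and prove that they agree on the overlaps.

We replace $y$ by $y-\varphi_{\le k+1}(x)$ and rescale $x$, so that $\hat\varphi=\O(x^{k+2})$ and $a=1/k$. Then
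\begin{align*}
F^x(x,y)&=x-x^{k+1}/k+\O(|x|^{k+2}+\|y\|),\\
F^y(x,y)&=Cy+\O\big(|x|^{k+2}+\|y\|(|x|+\|y\|)\big).
\end{align*}
The matrix $C$ is invertible because $DF(0)$ is block triangular.

\subsection{The truncated series}
Put $p_j=\varphi_{\le j}$ and fix a large number $\Gamma$. By \eqref{eq:typezero}, $\|\varphi_l\|^{1/l}\le l^{1/k}/(8\Gamma)$ for all large $l$. If moreover $l\le j+1$ and $|x|\le2\Gamma j^{-1/k}$, then $\|\varphi_l\|^{1/l}|x|\le1/2$, and so $\|\varphi_l\||x|^{l-k-2}\le c\,l^{(k+2)/k}2^{-l}$. Summing,
\[
\|p_j(x)\|+\|p_{j+1}(x)\|\le c_\Gamma|x|^{k+2},\qquad |x|\le2\Gamma j^{-1/k}.
\]
For $j$ large, $\E(p_j)$ and $p_{j+1}-p_j$ are thus bounded by $c_\Gamma|x|^{k+1}$ on $|x|\le\Gamma j^{-1/k}$. Both vanish to order at least $j+1$. Since $\Gamma$ is arbitrary, Schwarz's lemma gives numbers $\e_j$ with $\e_j^{1/j}\to0$ such that
\begin{equation}\label{eq:error}
\|\E(p_j)(x)\|+\|p_{j+1}(x)-p_j(x)\|\le\e_j|x|^{k+1},\qquad |x|^k\le4/j .
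\end{equation}

\subsection{Invariant graphs over the petals}
We use the coordinate $t=x^{-k}$. For each of the $k$ branches of $x(t)$, consider the petals
\[
V_j=\{\Re t+|\Im t|>j/2\},
\]
on which $|x|^k<4/j$. Let $\mathcal X_j$ be the space of holomorphic maps $\psi:V_j\to\C^m$ with
\[
\|\psi\|_j=\sup_{V_j}\|\psi(x)\|/|x|^{k+1}<\infty .
\]
From now on $j\ge j_0$, with $j_0$ large. If $x\in V_j$ and $\|y\|\le\delta_1|x|^{k+1}$, the $t$ coordinate of $F^x(x,y)$ is $t+1+\O(\delta_1+|x|)$. We fix $\delta_1$ so small that this error is less than $1/4$. Then $F^x(x,y)\in V_{j+1}$.

Let $\delta=\delta_1/(4\|C^{-1}\|)$ and $\|\psi\|_{j+1}<\delta$. On the sphere $\|y\|=\delta_1|x|^{k+1}$ we have
\[
\|F^y(x,y)-\psi(F^x(x,y))-Cy\|<\|Cy\| .
\]
By Rouch\'e's theorem, the equation $F^y(x,y)=\psi(F^x(x,y))$ has a unique solution $y=\T\psi(x)$ inside the sphere, and it is non-degenerate. So $\T\psi(x)$ depends holomorphically on $x$ and $\psi$, and $\|\T\psi\|_j\le\delta_1$. By Cauchy's inequality on complex lines,
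\[
\|\T\psi-\T\tilde\psi\|_j\le L\|\psi-\tilde\psi\|_{j+1},\qquad L=2\delta_1/\delta,
\]
whenever $\psi$ and $\tilde\psi$ have norm at most $\delta/2$.

We have $\|p_j\|_j\to0$, and the derivative of $y\mapsto F^y(x,y)-p_j(F^x(x,y))$ is $C+o(1)$ on the ball above. Hence \eqref{eq:error} yields
\begin{equation}\label{eq:defect}
\|\T p_j-p_j\|_j\le c\,\e_j,\qquad \|\T p_{j+1}-p_j\|_j\le c\,\e_j .
\end{equation}
Put $\eta_j=c\sum_{i\ge j}L^{i-j}\e_i$, so that $\eta_j^{1/j}\to0$. By downward induction on $j$, the function $\T^{i-j}p_i\in\mathcal X_j$ is defined for all $i\ge j$ and lies within $\eta_j$ of $p_j$. In particular its norm is less than $\delta/2$. Moreover,
\[
\|\T^{i+1-j}p_{i+1}-\T^{i-j}p_i\|_j\le cL^{i-j}\e_i .
\]
So these functions converge, as $i\to\infty$, to some $\psi_j\in\mathcal X_j$, and $\psi_j=\T\psi_{j+1}$. By the first inequality in \eqref{eq:defect},
\[
\|\T^{i-j}p_i-\T^{i-j-1}p_i\|_{j+1}\le cL^{i-j-1}\e_i\to0 .
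\]
Hence $\psi_j=\psi_{j+1}$ on $V_{j+1}$. We have obtained a function $\varphi^+$ on $V_{j_0}$ whose graph is mapped into itself by $F$, and
\begin{equation}\label{eq:approx}
\|\varphi^+-p_j\|_j\le\eta_j,\qquad j\ge j_0 .
\end{equation}

The same construction for $F^{-1}$ gives functions $\varphi^-$ on the $k$ petals $\{-\Re t+|\Im t|>j_0/2\}$. Their graphs are invariant under $F^{-1}$ and they satisfy the analogue of \eqref{eq:approx}. The $2k$ petals cover a punctured neighborhood of $x=0$, and they overlap in the wedges $\{\pm\Im t>|\Re t|+j_0/2\}$.

\subsection{The graphs agree on the overlaps}
We consider an upper wedge; the lower ones are symmetric. Put $W=\varphi^+-\varphi^-$. Applying \eqref{eq:approx} with $j$ proportional to $|t|$, we see that $W=\O(e^{-A|t|})$ for every $A$ in the sector $|\Re t|\le\frac12\Im t$. In the same way, $\varphi^+=\O(|x|^{k+2})$ for $|\arg t|\le2\pi/3$.

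Let $x$ lie in the first sector and put $x'=F^x(x,\varphi^+(x))$. The map $F^{-1}$ sends $(x',\varphi^+(x'))$ to $(x,\varphi^+(x))$, and $(x',\varphi^-(x'))$ to a point $(x'',\varphi^-(x''))$. Therefore, as $t\to\infty$,
\[
x-x''=\O(\|W(x')\|),\qquad \varphi^+(x)-\varphi^-(x'')=(C^{-1}+o(1))W(x').
\]
By Cauchy's inequality, $d\varphi^-/dx\to0$ in this region. It follows that
\begin{equation}\label{eq:difference}
W(x')=(C+o(1))W(x).
\end{equation}

We straighten the map $x\mapsto x'$ by the usual construction of a Fatou coordinate. In the variable $t$ it is $\chi(t)=t+1+\O(|t|^{-1/k})$. For $t_0>0$ large, the sector $|\arg(t-t_0)|<5\pi/8$ is invariant under $\chi$, and there
\[
\chi'(t)=1+\O(|t|^{-1-1/k}),\qquad |\chi^j(t)|\ge c(|t|+j).
\]
Hence the derivatives $(\chi^j)'$ converge uniformly to a function $1+\O(|t|^{-1/k})$. Thus $\Phi=\lim_j\big(\chi^j-\chi^j(t_0+1)\big)$ exists, $\Phi\circ\chi=\Phi+1$ and $\Phi'\to1$ at infinity. In particular, $\Phi$ has an inverse $\Phi^{-1}(\tau)=\tau+o(\tau)$ on a half-strip $|\Re\tau|<2$, $\Im\tau>v_0$.

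By \eqref{eq:difference}, a vertical translate of $W\circ\Phi^{-1}$ satisfies the hypotheses of the following lemma, which is proved in Appendix~\ref{app:unique}.

\begin{lemma}\label{lem:unique}
Let $C$ be an invertible matrix and let $W$ be holomorphic near the half-strip $0\le\Re\tau\le1$, $\Im\tau\ge0$. Assume that $W=\O(e^{-A\,\Im\tau})$ for every $A$, and that $W(iv+1)=(C+o(1))W(iv)$ as $v\to+\infty$. Then $W\equiv0$.
\end{lemma}

Therefore the functions $\varphi^\pm$ glue to a bounded holomorphic function $\varphi$ on a punctured disc, which extends to $x=0$. By \eqref{eq:approx} and its analogue, $\|\varphi-p_j\|\le\eta_j$ on the circle $|x|^k=1/j$. For fixed $l$, the $l$-th Taylor coefficient of $\varphi$ thus differs from $\varphi_l$ by at most $\eta_jj^{l/k}$, which tends to $0$. Hence $\hat\varphi$ is the Taylor series of $\varphi$, and it converges.

So, if $\hat\varphi$ diverges, \eqref{eq:typezero} fails, and $\|\varphi_l\|\ge c^ll^{l/k}\ge c^l\,l!^\alpha$ for infinitely many $l$. This proves Theorem~\ref{thm:lower}.

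\appendix

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

The operator $\sigma u=u\circ\hat R$ preserves the order of a series. From $\sigma u=\hat Au+\L u$ we get, by induction, matrices $\hat A_j$ of power series, independent of $u$, such that
\[
\ord(\sigma^ju-\hat A_ju)\ge\ord\L u,\qquad j\ge0 .
\]
Fix $\nu\in\{1,\dots,m\}$. The $\nu$-th rows of $\hat A_0,\dots,\hat A_m$ are linearly dependent over $\C((x))$. Hence there is a scalar operator
\[
\ell_\nu=\sum_{j=0}^m e_j(x)(\sigma-1)^j,\qquad e_j\in\C[[x]]\ \text{ not all zero},
\]
such that $\ord\ell_\nu u^\nu\ge\ord\L u$ for all $u$, where $u^\nu$ is the $\nu$-th component.

If $w=x^l+\cdots$, then \eqref{eq:R} gives
\[
(\sigma-1)^jw=(-a)^j\,l(l+k)\cdots(l+(j-1)k)\,x^{l+jk}+\cdots .
\]
Let $s_\nu=\min_j(\ord e_j+jk)$. The coefficient of $x^{l+s_\nu}$ in $\ell_\nu w$ is a non-trivial linear combination of polynomials in $l$ of different degrees. So it is not zero for $l$ large. Choosing $\nu$ with $\ord u^\nu=\ord u$, we obtain
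\[
\ord\L u\le\ord\ell_\nu u^\nu=\ord u+s_\nu .
\]
It suffices to take $s=\max\{1,s_1,\dots,s_m\}$.

\section{Proof of Lemma~\ref{lem:unique}}\label{app:unique}

Choose $\theta$ such that no eigenvalue of $C$ has argument $\theta$. Since $C$ is invertible, there is $c_0$ such that
\[
\|(e^\zeta-C)^{-1}\|\le\frac{c_0}{1+e^\xi},\qquad \zeta=\xi+i\eta,\quad \xi\in\mathbb R,\quad \eta\in\theta+2\pi\Z .
\]
Put $E(\tau)=W(\tau+1)-CW(\tau)$. After a vertical translation, we may assume that $\|E(iv)\|\le\|W(iv)\|/(2c_0)$ for all $v\ge0$.

The transforms $\widehat W(\zeta)=\int_0^{i\infty}W(\tau)e^{-\zeta\tau}\,d\tau$ and $\widehat E(\zeta)$ are entire. Moving the path of integration, we find
\[
(e^\zeta-C)\widehat W(\zeta)=\widehat E(\zeta)+e^\zeta\int_0^1W(\tau)e^{-\zeta\tau}\,d\tau .
\]
The last term, divided by $1+e^\xi$, is bounded by $c/(1+|\xi|)$, with $c$ independent of $\eta$. Plancherel's theorem in the variable $\xi$ gives
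\[
\|e^{\eta v}W(iv)\|_{L^2(0,\infty)}\le\tfrac12\|e^{\eta v}W(iv)\|_{L^2(0,\infty)}+c .
\]
The left hand side is finite, so it is at most $2c$ for all $\eta\in\theta+2\pi\Z$. Letting $\eta\to+\infty$, we conclude that $W(iv)=0$ for $v>0$. Hence $W\equiv0$.

\end{document}
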